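\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

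\title{Sharp Sensor Counts for Ambiguity-Free Direction Finding in Azimuth and Elevation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many sensors an array needs so that any $K$ of its steering vectors are linearly independent when both azimuth and elevation are unknown. This property decides whether MUSIC is correct on all noiseless data. We give two exact answers. First, for isotropic sensors in general position in space, the threshold is $2K$ for every $K\geq 5$. Almost every array of $2K$ sensors has the property on the whole sphere, and almost every array of $2K-1$ sensors lacks it once it is dilated enough. Second, for planar arrays of sensors with real aperture weights, the minimum over all designs is $\fl{3K/2}$. The lower bound is topological and covers all planar isotropic arrays. It is attained by small arrays of two-element sensors. In particular, no planar array of $M\geq 2$ such sensors satisfies the customary assumption that any $M$ steering vectors are independent.
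\end{abstract}

\section{Introduction}

\subsection{Problem formulation and motivation}

Place $M$ isotropic sensors at $x_1,\dots,x_M\in\R^3$, and choose the unit of length so that the wavenumber is one. A narrowband plane wave with direction $u\in\Sph$ produces the \emph{steering vector}
\begin{equation}
\label{eq:steering}
\phi(u):=\big(e^{ix_m\cdot u}\big)_{m=1}^M\in\C^M .
\end{equation}
If $S$ sources have directions $\Omega=\{u_1,\dots,u_S\}$, each noiseless snapshot is a linear combination of $\phi(u_1),\dots,\phi(u_S)$. With enough snapshots of full-rank amplitudes, one knows the span of these vectors. MUSIC \cite{schmidt} then returns every $u$ for which $\phi(u)$ lies in this span. The output equals $\Omega$ for all $\Omega$ exactly when any $S+1$ steering vectors are independent.

A steering vector that is a combination of $k$ others is called a \emph{rank-$k$ ambiguity}. The classical uniqueness theory \cite{waxziv} assumes that any $M$ steering vectors are independent. For a uniform linear array with small spacing and one unknown angle, this follows from the Vandermonde determinant. For two unknown angles there is no such argument, and the following problem has been studied since \cite{godara,lomarple}: \emph{How many sensors are needed to exclude all ambiguities up to a given rank?}

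\subsection{Main results}

Call an array \emph{$K$-regular} if any $K$ distinct directions in its field of view have independent steering vectors. We find the required number of sensors in two settings.
\begin{enumerate}[(a)]
\item For isotropic sensors in general position and the full sphere, the threshold is
\[
M=2K \qquad (K\geq 5).
\]
Almost every array with $2K$ sensors is $K$-regular, whatever its size. Almost every array with fewer sensors fails to be $K$-regular after every sufficiently large dilation (Theorem \ref{thm:generic}).

\item Every $K$-regular planar array of sensors with real aperture weights has
\[
M\geq \fl{3K/2}
\]
(Theorem \ref{thm:lower}). This includes all planar isotropic arrays, and it holds for an arbitrarily narrow field of view around broadside.

\item For every $K$, the bound in (b) is attained on the closed hemisphere. Each sensor in the construction adds the outputs of two isotropic elements with positive weights (Theorem \ref{thm:upper}).
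\end{enumerate}
We do not determine the optimum over specially designed arrays that consist only of isotropic sensors. In the plane, we show that it lies between $\fl{3K/2}$ and $2K-1$.

\subsection{Comparison and connection to other works}

Linear independence of steering vectors was studied by Godara and Cantoni \cite{godara} and by Lo and Marple \cite{lomarple}. Rank-two ambiguities were analyzed in \cite{tangohtan}, and arrays free of higher rank ambiguities were constructed in \cite{tangoh}. On a planar grid, a hyperbolic cross of $O(K\log K)$ sensors suffices \cite{sauer,dkp}. Results on almost sure identifiability, such as \cite{jiang}, allow exceptional source configurations. Here none is allowed.

General theorems on analytic families \cite{sontag,amir} say that one generic sample per real parameter, plus one, is enough. They give $4K-1$ isotropic sensors, and the same count over $\C$ gives $3K$. To reach $2K$, each sensor must remove \emph{two} real parameters. This fails for wave fields that vanish on a surface, so the main work is to bound the dimension of that family. We use Ax's theorem \cite{ax}, whose role in controlling excess intersections of exponential sums is familiar from \cite{zilber}, together with a Bertini estimate of Benoist \cite{benoist}.

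In topology, our property defines a complex $K$-regular map. Characteristic classes were used to obstruct real regular maps by Cohen and Handel \cite{cohenhandel}; see \cite{bclz} for the complex case. General complex maps on the plane meet no obstruction, because $z\mapsto(1,z,\dots,z^{K-1})$ is $K$-regular. Our lower bound comes from the conjugate symmetry of a planar array. Our construction follows Buczy\'nski, Januszkiewicz, Jelisiejew and Micha\l{}ek \cite{bjjm}, who shrink the domain and count schemes supported at one point. Their count over $\C$ leads to $2K-1$. We obtain $\fl{3K/2}$ by counting real schemes and treating the centrally symmetric ones separately. To our knowledge, neither exact threshold was known.

\subsection{Organization}

Section \ref{sec:model} fixes the sensor model. Section \ref{sec:generic} treats isotropic arrays in general position, and Section \ref{sec:planar} treats planar arrays. Section \ref{sec:snapshots} converts the results into source counts, and Section \ref{sec:conclusion} lists what remains open. The proofs are collected in Section \ref{sec:proofs}.

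\subsection{Notation}

``Almost every'' refers to Lebesgue measure on the array parameters. Dimensions are real unless written $\dim_\C$. We write $e_1,e_2,e_3$ for the standard basis of $\R^3$, $u^\perp$ for the plane orthogonal to $u$, and $\PP^n$ for complex projective space. For a polynomial $P$, we obtain $\bar P$ by conjugating its coefficients. A Laurent polynomial is \emph{reducible} if it is a product of two Laurent polynomials, neither of which is a monomial.

\section{Assumptions and regular arrays}
\label{sec:model}

\begin{assumption}[Sensor model]
\label{assump:main}
The $m$-th sensor is a finite real measure $\mu_m$ with compact support in $\R^3$, and
\[
\phi(u):=\Big(\int e^{ix\cdot u}\,d\mu_m(x)\Big)_{m=1}^M .
\]
\end{assumption}

A sensor is \emph{isotropic} if it is a point mass $\delta_x$, which gives \eqref{eq:steering}. It is a \emph{doublet} if it equals $\delta_x+\gamma\delta_y$ with $\gamma>0$. In all cases $M$ counts output channels.

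An array is \emph{planar} if every $\mu_m$ is supported in $\R^2\times\{0\}$. Its steering vector depends only on the projection $p\in\R^2$ of $u$, and we write $\phi(p)$. Such an array cannot tell a direction from its mirror image. Its largest field of view is therefore a closed hemisphere, which we identify with the closed unit disc.

\begin{definition}
An array is \emph{$K$-regular} on $\calU\subseteq\Sph$ if $\phi(u_1),\dots,\phi(u_K)$ are linearly independent over $\C$ for all distinct $u_1,\dots,u_K\in\calU$. The largest such $K$ is its \emph{Kruskal rank} on $\calU$.
\end{definition}

\section{Isotropic arrays in general position}
\label{sec:generic}

We identify an isotropic array with $X=(x_1,\dots,x_M)\in\R^{3M}$, and write $tX$ for its dilation by $t>0$.

\begin{theorem}
\label{thm:generic}
Let $K\geq 5$.
\begin{enumerate}[(a)]
\item If $M\geq 2K$, then almost every $X$ is $K$-regular on $\Sph$.
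\item If $M\leq 2K-1$, then for almost every $X$ there is a $t_0$ such that $tX$ is not $K$-regular on $\Sph$ for any $t\geq t_0$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections \ref{sec:proofa} and \ref{sec:proofb}. Together with Fubini's theorem, they determine the Kruskal rank of a typical wide array.

\begin{corollary}
Let $M\geq 10$. For almost every $X$, the Kruskal rank of $tX$ on $\Sph$ equals $\fl{M/2}$ for almost all sufficiently large $t$.
\end{corollary}

\begin{remark}
Part (a) applies with probability one to sensors drawn from any joint density. For example, an arbitrarily small Gaussian perturbation of any layout with $2K$ sensors is $K$-regular.
\end{remark}

\section{Optimal planar arrays}
\label{sec:planar}

\subsection{A lower bound for every design}

\begin{theorem}
\label{thm:lower}
Under Assumption \ref{assump:main}, suppose that a planar array is $K$-regular on a neighborhood of $p=0$. Then
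\[
M\geq \fl{3K/2}.
\]
For isotropic sensors, the neighborhood may be replaced by any nonempty open subset of the disc.
\end{theorem}

The proof is in Section \ref{sec:prooflower}. Taking $K=M$ shows that no planar array with $M\geq 2$ has all of its $M$-tuples of steering vectors independent.

\subsection{A matching construction}

\begin{theorem}
\label{thm:upper}
Let $K\geq 1$.
\begin{enumerate}[(a)]
\item Let $M=\fl{3K/2}$. For almost every choice of $x_m,y_m\in\R^2$ and $\gamma_m>0$, the doublets
\[
\mu_m=\delta_{\varepsilon x_m}+\gamma_m\delta_{\varepsilon y_m},\qquad 1\leq m\leq M,
\]
form a $K$-regular array on the closed hemisphere for all sufficiently small $\varepsilon>0$.
\item Let $M=2K-1$. For almost every choice of $x_m\in\R^2$, the same conclusion holds for the isotropic sensors $\mu_m=\delta_{\varepsilon x_m}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proofupper}. By Theorems \ref{thm:lower} and \ref{thm:upper}, the largest Kruskal rank of a planar array of $M$ sensors is exactly $\fl{(2M+1)/3}$.

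\section{Consequences for multiple and single snapshots}
\label{sec:snapshots}

We saw that noiseless MUSIC is correct for all sets of $S$ sources with full-rank amplitudes exactly when the array is $(S+1)$-regular.

Now consider one snapshot. Two different signals with at most $S$ sources give the same data exactly when their difference is a linear relation among at most $2S$ steering vectors. Every such relation can be split into two such signals. Hence one snapshot determines every signal with at most $S$ sources exactly when the array is $2S$-regular.

Table \ref{tab:counts} lists the resulting sensor counts. Its first row is classical. The last row requires $S\geq 4$ for MUSIC and $S\geq 3$ for one snapshot.

\begin{table}[h]
\centering
\caption{Exact number of sensors for $S$ sources}
\label{tab:counts}
\begin{tabular}{l|c|c}
Array & MUSIC & One snapshot\\ \hline
Linear, one angle & $S+1$ & $2S$\\
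Best planar, hemisphere & $\fl{3(S+1)/2}$ & $3S$\\
Generic isotropic, sphere & $2S+2$ & $4S$
\end{tabular}
\end{table}

\section{Conclusion and discussion}
\label{sec:conclusion}

A second unknown angle raises the number of sensors needed for worst-case uniqueness. The factor is $2$ for isotropic sensors in general position and $3/2$ for the best planar design.

Two questions remain. The first is the optimum over all isotropic designs. It lies between $\fl{3K/2}$ and $2K-1$ for planar arrays, and between $K$ and $2K$ on the full sphere when $K\geq5$. The second is conditioning. Our results concern noiseless data. The arrays of Theorem \ref{thm:upper} are small relative to the wavelength, and we give no quantitative lower bound on the singular values of their steering matrices.

\section{Proofs}
\label{sec:proofs}

\subsection{Preparation and proof of Theorem \ref{thm:generic} part (a)}
\label{sec:proofa}

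We count dimensions in the o-minimal structure $\R_{\rm an}$ of globally subanalytic sets \cite{vddm}. It contains all semialgebraic sets and the graphs of analytic functions restricted to compact boxes. We use the following standard facts.
\begin{itemize}
\item A definable map does not increase dimension.
\item The dimension of its domain is at most the dimension of its image plus the largest dimension of a fiber.
\item The set over which the fibers have a given dimension is definable.
\item A definable set of dimension two contains a connected analytic surface.
\end{itemize}
A countable union of definable sets is called \emph{tame}, and its dimension is the largest dimension of its pieces.

For $k\geq 2$, let $\calF_k$ be the family of fields
\begin{equation}
\label{eq:field}
f(x)=\sum_{j=1}^k c_je^{iu_j\cdot x},\qquad x\in\R^3,
\end{equation}
where the $u_j\in\Sph$ are distinct, all $c_j\neq 0$, and $c_1=1$. We identify $f$ with its parameters, so $\dim\calF_k=4k-2$. The zero set $Z(f)$ has dimension at most two. We first treat fields that vanish on planes.

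\begin{lemma}
\label{lem:planes}
If some $f\in\calF_k$ vanishes on a plane, then $k$ is even. Moreover:
\begin{enumerate}[(a)]
\item The pairs $(f,\Pi)$ such that $f$ vanishes on the plane $\Pi$ lie in a tame set of dimension at most $2k+1$.
\item The fields that vanish on two different planes lie in a tame set of dimension at most $\max(3k/2+2,\,k+4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in $\Pi$, and let $Q$ be its linear part. On $\Pi$, exponentials with different tangential frequencies are independent. Two distinct unit vectors have the same tangential part only if $Q$ exchanges them. Thus $Q$ permutes the $u_j$ without fixed points, and the two terms of each pair cancel on $\Pi$. It follows that $k$ is even and $f\circ \sigma=-f$.

The field is determined by $\Pi$ and one term from each pair. A plane has three parameters and a term has four, while $c_1=1$ removes two. This gives $3+2k-2$ parameters and proves (a).

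Suppose that $f$ also vanishes on $\Pi'\neq\Pi$, and define $\sigma'$ and $Q'$ in the same way.

If the planes are parallel, let $n$ be their unit normal and $\delta$ their distance. Then $f$ has period $2\delta n$, so $\delta\,u_j\cdot n\in\pi\Z$ for all $j$. The two planes have four parameters. Given the planes, each direction lies on one of finitely many circles, so a term has at most three parameters. The total is at most $4+3k/2-2$.

If the planes are not parallel, consider the orbits of the directions under the group generated by $Q$ and $Q'$. Each orbit has even size. An orbit of size two would give $Qu=Q'u$. Then $u$ would lie on the axis of the nontrivial rotation $QQ'$, which is parallel to $\Pi\cap\Pi'$. This forces $Qu=u$, a contradiction. So there are at most $k/4$ orbits. Given the planes, one term determines all terms of its orbit. The total is at most $6+k-2$.
\end{proof}

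The next lemma is a special case of Benoist's theorem \cite{benoist}. We include a proof.

\begin{lemma}
\label{lem:bertini}
Let $\rho\geq 2$, and let $a_1=0,a_2,\dots,a_k$ be distinct vectors that generate $\Z^\rho$. The set
\[
\calR:=\Big\{[c]\in\PP^{k-1}:\ \sum_{j=1}^k c_jz^{a_j}\text{ is reducible}\Big\}
\]
is constructible, and $\dim_\C\calR\leq k-\rho$.
\end{lemma}

\begin{proof}
Up to translation, the Newton polytope of a factor lies in the convex hull of the $a_j$. So the factors have finitely many possible supports, and $\calR$ is constructible.

The map $z\mapsto[z^{a_1}:\dots:z^{a_k}]$ embeds $(\C^*)^\rho$ in $\PP^{k-1}$. Let $V$ be the closure of its image. By Bertini's theorem, $\rho-1$ general hyperplanes cut $V$ in an irreducible curve $\Gamma$, and they do so transversally at a general point of $\Gamma$.

Let $H$ be any hyperplane in their linear span, and complete it to a basis $H,H_2,\dots,H_{\rho-1}$ of that span. Each component of $H\cap V$ has dimension $\rho-1$ over $\C$. It therefore meets $H_2\cap\dots\cap H_{\rho-1}$ in a positive-dimensional closed subset of $\Gamma$, so it contains $\Gamma$. But $H\cap V$ is smooth at a general point of $\Gamma$. Hence it has just one component, with multiplicity one, and $H\notin\calR$.

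We have shown that a general linear subspace of $\PP^{k-1}$ of complex dimension $\rho-2$ misses $\calR$. Thus $\calR$ has complex codimension at least $\rho-1$.
\end{proof}

We use Ax's theorem \cite{ax} in the following form. If $y_1,\dots,y_\rho$ are germs of holomorphic functions of several variables that are linearly independent over $\Q$ modulo constants, then
\begin{equation}
\label{eq:ax}
\trdeg_\C\C(y_1,\dots,y_\rho,e^{y_1},\dots,e^{y_\rho})\geq \rho+\rank Dy,
\end{equation}
where $\rank Dy$ is the generic rank of their Jacobian.

\begin{lemma}
\label{lem:curved}
Consider the fields in $\calF_k$ that vanish on a connected analytic surface not contained in a plane. They lie in a tame set of dimension at most $2k-1$ if $k$ is odd, and at most $\max(2k-1,\,3k/2+2)$ if $k$ is even.
\end{lemma}

\begin{proof}
Let $f$ vanish on such a surface $\Sigma$. Choose a basis $v_1,\dots,v_\rho$ of the free abelian group generated by the vectors $u_j-u_1$, and write
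\begin{equation}
\label{eq:relations}
u_j=u_1+\sum_{l=1}^\rho a_{jl}v_l,\qquad a_j\in\Z^\rho.
\end{equation}
The $a_j$ are distinct, they generate $\Z^\rho$, and $a_1=0$. There are countably many choices of $\rho$ and $(a_j)$, so we may fix one. Set
\[
F(z):=\sum_{j=1}^kc_jz^{a_j},\qquad z(x):=\big(e^{iv_l\cdot x}\big)_{l=1}^\rho .
\]
Then $f(x)=e^{iu_1\cdot x}F(z(x))$.

Apply \eqref{eq:ax} to $y_l=iv_l\cdot x$ in complexified local coordinates on $\Sigma$. These functions are independent over $\Q$ modulo constants, because $\Sigma$ lies in no plane. Let $d$ be the dimension of the real span of the $v_l$. Then $\trdeg_\C\C(y)\leq d$. Also $\rank Dy\geq d-1$, since $\Sigma$ has codimension one. Therefore
\[
\trdeg_\C\C(e^{y_1},\dots,e^{y_\rho})\geq\rho-1 .
\]

The Zariski closure $Y$ of $z(\Sigma)$ in $(\C^*)^\rho$ is irreducible and lies in $\{F=0\}$. By the last inequality, $Y=\{G=0\}$ for an irreducible factor $G$ of $F$. It has two further properties.
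\begin{enumerate}[(i)]
\item $Y$ is invariant under $\iota(z):=(1/\bar z_l)_{l=1}^\rho$, because $\iota$ fixes $z(\Sigma)$ pointwise.
\item The Newton polytope of $G$ has dimension at least two. Otherwise a nontrivial monomial would be constant on $Y$, and $\Sigma$ would lie in a plane.
\end{enumerate}
In particular, $\rho\geq 2$.

\emph{Case 1: $F$ is irreducible.} By (i), the polynomial $\sum_j\bar c_jz^{-a_j}$ is a monomial multiple of $F$. So there are an involution $j\mapsto j'$, a point $o\in\R^3$, and $|\lambda|=1$ such that
\[
u_j+u_{j'}=2o,\qquad \bar c_j=\lambda c_{j'} .
\]
Multiplying $c$ by a phase makes $\lambda=1$, and then $c$ lies in a real vector space of dimension $k$. Thus $[c]$ has $k-1$ parameters.

If $o=0$, the directions form $k/2$ antipodal pairs and have $k$ parameters. The total is $2k-1$.

If $o\neq0$, then $|2o-u_j|=1$ gives $u_j\cdot o=|o|^2$. So the directions lie on a circle centered at $o$, whose radius is positive because $k\geq2$. They form $k/2$ opposite pairs on this circle, and $k$ is even. The total is $3+k/2+k-1=3k/2+2$.

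\emph{Case 2: $F$ is reducible.} We first count the coefficients. Let $\calR_0\subseteq\calR$ be the semialgebraic set of those $[c]$ whose polynomial has an irreducible factor satisfying (i) and (ii). Consider the map
\[
\R^\rho\times\calR_0\to\calR,\qquad (s,[c])\mapsto[(c_je^{a_j\cdot s})_j],
\]
which is semialgebraic in the variables $e^{s_l}$. In one fiber, $s$ determines $[c]$. Moreover, $e^sY'$ must be $\iota$-invariant, where $Y'$ is one of the finitely many components of the target polynomial that satisfy (ii). This means $e^{2s}Y'=\iota(Y')$.

If $s$ and $s'$ both solve this equation, then $e^{2(s-s')}$ preserves $Y'$. It multiplies the defining polynomial of $Y'$ by a constant, so the linear form $a\mapsto a\cdot(s-s')$ is constant on its Newton polytope. By (ii), every fiber has dimension at most $\rho-2$. Lemma \ref{lem:bertini} now gives
\begin{equation}
\label{eq:coeffs}
\dim\calR_0\leq 2(k-\rho)-2 .
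\end{equation}

Next we count the directions. Choose $\rho+1$ affinely independent vectors among the $a_j$. By \eqref{eq:relations}, their directions determine all the others. We have $k>\rho+1$, since otherwise $a_2,\dots,a_k$ would be a basis of $\Z^\rho$ and $F$ would be linear in suitable coordinates.

So some further direction is a fixed affine combination $\sum_jq_ju_j$ of the chosen ones, with at least two nonzero weights. The equation $|\sum_jq_ju_j|^2=1$ does not hold identically on $(\Sph)^{\rho+1}$. Hence the directions have at most $2\rho+1$ parameters. Adding \eqref{eq:coeffs} gives $2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic} part (a)]
Arrays with four coplanar sensors form a null set, and we discard them. If $X$ is not $K$-regular, then some $f\in\calF_k$ with $2\leq k\leq K$ vanishes at all sensors. It suffices to show that such pairs $(f,X)$ lie in a tame set of dimension less than $3M$.

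We exhaust all parameters by bounded sets, so that the families below are definable, and we project $(f,X)$ to $f$. There are three cases.

\emph{Case 1: $\dim Z(f)\leq 1$.} The pairs have dimension at most $4k-2+M$. This is less than $3M$ because $M\geq 2K$.

\emph{Case 2: $Z(f)$ contains two planes or a non-planar surface.} By Lemmas \ref{lem:planes} and \ref{lem:curved}, the field lies in a tame set of dimension at most $2K-1$. Indeed, if $K\geq5$ and $k\leq K$ is even, then
\[
3k/2+2\leq 2K-1,\qquad k+4\leq 2K-1 .
\]
The pairs have dimension at most $2K-1+2M<3M$.

\emph{Case 3: all remaining fields.} A field that vanishes on an open piece of a plane vanishes on the whole plane. So $Z(f)$ is the union of one plane $\Pi$ and a set of dimension at most one. At most three sensors lie on $\Pi$, so the possible $X$ have dimension at most $M+3$. By Lemma \ref{lem:planes}, the pairs have dimension at most $2k+1+M+3<3M$.
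\end{proof}

\subsection{Proof of Theorem \ref{thm:generic} part (b)}
\label{sec:proofb}

\begin{proof}
A linear relation survives the removal of sensors, so by Fubini's theorem we may take $M=2K-1$. We construct a nondegenerate solution of a model system and then approximate that system by large dilations.

Let $\zeta:=e^{2\pi i/K}$ and
\[
u_j:=\tfrac1{\sqrt2}(\re\zeta^j,\im\zeta^j,1),\qquad 1\leq j\leq K .
\]
Let $E$ be the real vector space of pairs $(\alpha,h)$ with $\alpha\in\C^K$, $\sum_j\alpha_j=0$, and $h_j\in u_j^\perp$ for each $j$. Its dimension is $4K-2=2M$. For integers $k_m\in\{1,\dots,K-1\}$ chosen below, define $\Psi_X\colon E\to\C^M$ by
\[
\Psi_X(\alpha,h)_m:=\sum_{j=1}^K(1+\alpha_j)\,\zeta^{jk_m}e^{ix_m\cdot h_j}.
\]
Then $\Psi_X(0)=0$, and the differential at $0$ has components
\begin{equation}
\label{eq:differential}
\sum_{j=1}^K(\alpha_j+ix_m\cdot h_j)\,\zeta^{jk_m}.
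\end{equation}

Its real determinant is a polynomial in $X$. To see that this polynomial is nonzero, put $n:=\fl{(K-1)/2}$ and evaluate it at the following $2K-1$ pairs $(x_m,k_m)$:
\begin{itemize}
\item $(0,k)$ for $1\leq k\leq K-1$;
\item $(e_1,k)$ and $(e_2,k)$ for $1\leq k\leq n$;
\item $(e_3,1)$, and also $(e_3,K/2-1)$ if $K$ is even.
\end{itemize}

Suppose that \eqref{eq:differential} vanishes for all $m$. The first group gives $\alpha=0$. By the second group, the real sequences $(h_{j1})_j$ and $(h_{j2})_j$ contain only the frequencies $0$ and, for even $K$, $K/2$. Hence
\[
h_{j1}+ih_{j2}=\beta+(-1)^j\beta',
\]
with $\beta'=0$ if $K$ is odd. Since $h_j\perp u_j$,
\[
h_{j3}=-\re\big(\beta\zeta^{-j}+(-1)^j\beta'\zeta^{-j}\big).
\]
The frequencies $\pm1$ are distinct modulo $K$. For even $K\geq6$, all four frequencies $\pm1$ and $K/2\pm1$ are distinct. So the last group gives $\beta=\beta'=0$, and $h=0$.

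We keep these $k_m$. For almost every $X$, the map $\Psi_X$ is then a local diffeomorphism at $0$. Also, for almost every $X$, no nontrivial integer combination of the $x_m$ lies in $\R u_j$ for any $j$. Fix an $X$ with both properties.

By Kronecker's theorem, for each $j$ the homomorphism $b\mapsto(e^{ix_m\cdot b})_m$ from $u_j^\perp$ to the $M$-torus has dense image. Let $\eta>0$. By compactness, there is a $B$ such that the image of the ball $|b|\leq B$ is $\eta$-dense for each $j$. For every $t$, we can therefore choose $b_j\in u_j^\perp$ with $|b_j|\leq B$ and
\[
\big|e^{ix_m\cdot(tu_j+b_j)}-\zeta^{jk_m}\big|\leq\eta\quad\text{for all }m,j.
\]
Define
\[
u_j(t,h):=\frac{tu_j+b_j+h_j}{|tu_j+b_j+h_j|}\in\Sph .
\]
Uniformly for $|h_j|\leq1$, we have
\[
t\,u_j(t,h)=tu_j+b_j+h_j+O\big((B+1)^2/t\big).
\]
So on the unit ball of $E$, the continuous map
\[
(\alpha,h)\mapsto\Big(\sum_{j=1}^K(1+\alpha_j)\,e^{itx_m\cdot u_j(t,h)}\Big)_{m=1}^M
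\]
differs from $\Psi_X$ by $O(\eta+(B+1)^2/t)$, with a constant depending only on $X$ and $K$.

Fix a ball about $0$, of radius less than one, on whose closure $\Psi_X$ is a diffeomorphism onto its image. Choose $\eta$ small and then $t_0$ large. By invariance of the Brouwer degree, the displayed map has a zero in this ball for every $t\geq t_0$. At that zero, the coefficients $1+\alpha_j$ are nonzero. The directions $u_j(t,h)$ are close to the $u_j$, so they are distinct. Hence $tX$ is not $K$-regular.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\label{sec:prooflower}

\begin{proof}
Since the measures are real, $\phi(-p)=\overline{\phi(p)}$. Let $J:=\fl{K/2}$, and choose small radii $0<r_1<\dots<r_J$. For angles $\theta_1,\dots,\theta_J$, put
\[
p_j:=r_j(\cos\theta_j,\sin\theta_j).
\]
The points $\pm p_j$, together with $0$ if $K$ is odd, are $K$ distinct points. By regularity, the $K$ real vectors
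\[
\re\phi(p_j),\quad \im\phi(p_j),\quad\text{and }\phi(0)\text{ if $K$ is odd},
\]
are independent in $\R^M$.

Replacing $\theta_j$ by $\theta_j+\pi$ preserves $\re\phi(p_j)$ and changes the sign of $\im\phi(p_j)$. These vectors therefore span a rank-$K$ subbundle $\xi$ of the trivial bundle $\R^M$ over the torus $(\R/\pi\Z)^J$. It is the sum of a trivial bundle and $J$ M\"obius line bundles, one from each circle factor.

The mod $2$ cohomology ring of this torus is generated by classes $t_1,\dots,t_J$ of degree one, with $t_j^2=0$ and $t_1\cdots t_J\neq0$. By the Whitney formula \cite{milnor}, the orthogonal complement of $\xi$ has total Stiefel--Whitney class
\[
w(\xi^\perp)=\prod_{j=1}^J(1+t_j)^{-1}=\prod_{j=1}^J(1+t_j).
\]
Its component of degree $J$ is nonzero. Hence $M-K=\rank\xi^\perp\geq J$, which is the claimed bound.

For isotropic sensors, $\phi(p_0+p)$ equals $\phi(p)$ multiplied by an invertible diagonal matrix that depends only on $p_0$. So any open set can be translated to contain $0$.
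\end{proof}

\subsection{Preparation and proof of Theorem \ref{thm:upper}}
\label{sec:proofupper}

Let $\mathcal H_K$ be the Hilbert scheme of $K$ points in $\PP^2$. It is smooth and projective \cite{fogarty}. Its open subset over $\C^2$ parametrizes the ideals $I\subset\C[s_1,s_2]$ of codimension $K$. Let $H_K$ be the closed subvariety of ideals supported at the origin. For $I\in H_K$, define
\[
W_I:=\{P\in\C[x]:\ (P(\partial_s)q)(0)=0\text{ for all }q\in I\},
\]
where $x$ is a pair of variables. This space is dual to $\C[s]/I$, and its elements have degree less than $K$. The map $I\mapsto W_I$ identifies $H_K$ with the variety of $K$-dimensional spaces of polynomials that are closed under differentiation. Let $H_K^{\rm sym}\subseteq H_K$ correspond to the spaces that are also closed under $P(x)\mapsto P(-x)$.

The first estimate below is classical \cite{briancon}. We derive both by the method of Ellingsrud and Str{\o}mme \cite{es}.

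\begin{lemma}
\label{lem:hilbert}
We have $\dim_\C H_K\leq K-1$ and $\dim_\C H_K^{\rm sym}\leq\fl{K/2}$.
\end{lemma}

\begin{proof}
Let $(t_1,t_2)\in(\C^*)^2$ act on points of $\C^2$ by scaling the coordinates. The fixed points in $H_K$ are the monomial ideals, which correspond to Young diagrams with $K$ boxes. At such a point, each box with arm length $a$ and leg length $l$ contributes the two characters
\begin{equation}
\label{eq:weights}
t_1^{a+1}t_2^{-l}\quad\text{and}\quad t_1^{-a}t_2^{l+1}
\end{equation}
to the tangent space of $\mathcal H_K$ \cite{es,nakajima}.

Restrict to a subgroup $(t^{n_1},t^{n_2})$, where $n_1,n_2$ are generic positive integers. As $t\to\infty$, each point of $H_K$ tends to a monomial ideal. By the Bia\l{}ynicki-Birula theorem \cite{bb}, the points of $\mathcal H_K$ with a given limit form a cell. Its complex dimension is the number of negative tangent weights at the limit.

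The two weights in \eqref{eq:weights} add up to $n_1+n_2>0$, so at most one is negative. Neither is negative for a box with $a=l=0$, and every diagram has such a box. This proves the first estimate.

For the second, use the same argument on the fixed locus of $(-1,-1)$ in $\mathcal H_K$. This locus is smooth and projective, and it contains $H_K^{\rm sym}$. Its tangent space keeps exactly those pairs \eqref{eq:weights} for which the hook length $a+l+1$ is even. The number of even hooks equals the number of dominoes removed in passing to the $2$-core of the diagram \cite[Section 2.7]{jameskerber}. This number is at most $\fl{K/2}$.
\end{proof}

Let $H_K^{\rm re}$ be the set of $I\in H_K$ for which $W_I$ is closed under $P(x)\mapsto\bar P(-x)$. Equivalently, $I$ is fixed by the involution induced by $s\mapsto-\bar s$. These ideals include all limits of colliding real frequencies. The next lemma adapts the localization argument of \cite{bjjm}.

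\begin{lemma}
\label{lem:shrink}
Let $\nu_1,\dots,\nu_M$ be planar sensors. Suppose that for every $I\in H_K^{\rm re}$, the only $P\in W_I$ with $\int P\,d\nu_m=0$ for all $m$ is $P=0$. Then the array dilated by $\varepsilon$ is $K$-regular on the closed unit disc for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Put $\psi_m(s):=\int e^{s\cdot x}\,d\nu_m(x)$. The class of this entire function in $\C[s]/I$ is $\psi_m(T_1,T_2)1$, where $T_l$ is multiplication by $s_l$. In a local monomial basis, the matrices $T_l$ depend continuously on $I$. So the condition that $\psi_1,\dots,\psi_M$ span $\C[s]/I$ is open in $I$.

Suppose that the conclusion fails along a sequence $\varepsilon_n\to0$. Then the undilated array has dependent steering vectors at a set $\Omega_n$ of $K$ distinct points in the disc of radius $\varepsilon_n$. Let $I_n$ be the ideal of the set $i\Omega_n\subset\C^2$. The $\psi_m$ do not span $\C[s]/I_n$.

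Each $I_n$ is fixed by $s\mapsto-\bar s$. By compactness of $\mathcal H_K$, a subsequence converges to some $I\in H_K^{\rm re}$. The $\psi_m$ do not span $\C[s]/I$ either. So some nonzero $P\in W_I$ satisfies
\[
0=(P(\partial_s)\psi_m)(0)=\int P\,d\nu_m\quad\text{for all }m,
\]
contrary to the hypothesis.
\end{proof}

Let $\calP$ be the set of nonzero polynomials, up to complex scalars, that belong to $W_I$ for some $I\in H_K^{\rm re}$. Let $\calP_0\subseteq\calP$ consist of the classes that contain a real polynomial. Both sets are semialgebraic.

\begin{lemma}
\label{lem:count}
We have $\dim\calP\leq 3K-3$ and $\dim\calP_0\leq\fl{3K/2}-1$.
\end{lemma}

\begin{proof}
On a complex variety with a real structure, the real points have dimension at most the complex dimension of the variety. By Lemma \ref{lem:hilbert}, $\dim H_K^{\rm re}\leq K-1$. The projective space of each $W_I$ has dimension $2K-2$. This gives the first estimate.

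Now let $P\in W_I$ be real and nonzero, with $I\in H_K^{\rm re}$. Then $P(-x)\in W_I$. Let $W'\subseteq W_I$ be spanned by $P(x)$, $P(-x)$, and all their derivatives, and put $k:=\dim_\C W'\leq K$.

The space $W'$ is closed under differentiation, reflection and conjugation. It is therefore a real point of $H_k^{\rm sym}$. By Lemma \ref{lem:hilbert}, such points form a set of dimension at most $\fl{k/2}$. The real polynomials in $W'$, up to scalars, form a set of dimension $k-1$. The sum is at most $\fl{3K/2}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For part (a) and $P\in\calP$, consider the doublets that annihilate $P$:
\[
Z_P:=\{(x,y,\gamma)\in\R^4\times(0,\infty):\ P(x)+\gamma P(y)=0\}.
\]
Since $P\neq0$, we always have $\dim Z_P\leq4$.

Suppose that $P\notin\calP_0$. On the part of $Z_P$ where $P(y)=0$, we also have $P(x)=0$, so this part has dimension at most three. On the rest, $(x,y)$ determines $\gamma$ and satisfies
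\[
\im\big(P(x)\overline{P(y)}\big)=0 .
\]
This polynomial equation is nontrivial because $P$ is not a multiple of a real polynomial. Thus $\dim Z_P\leq3$.

By Lemma \ref{lem:count}, the arrays whose $M$ doublets annihilate a common $P\in\calP$ form a semialgebraic set of dimension at most
\[
\max\big(3K-3+3M,\ \fl{3K/2}-1+4M\big).
\]
For $M=\fl{3K/2}$, this is less than $5M$. So almost every array of doublets satisfies the hypothesis of Lemma \ref{lem:shrink}, which proves (a).

For part (b), count over $\C$. The pairs $(I,[P])$ with $I\in H_K$ and $0\neq P\in W_I$ have complex dimension at most $2K-2$. Each $P$ has a zero set of complex dimension at most one in $\C^2$. So the configurations in $\C^{2M}$ on which some such $P$ vanishes have complex dimension at most $2K-2+M<2M$. They lie in a proper algebraic subset, which meets $\R^{2M}$ in a null set. Lemma \ref{lem:shrink} completes the proof.
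\end{proof}

\begin{thebibliography}{99}

\bibitem{amir} T.~Amir, S.~J. Gortler, I.~Avni, R.~Ravina, and N.~Dym. Neural injective functions for multisets, measures and graphs via a finite witness theorem. In \emph{Advances in Neural Information Processing Systems}, 2023.

\bibitem{ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.}, 93:252--268, 1971.

\bibitem{benoist} O.~Benoist. Le th\'eor\`eme de Bertini en famille. \emph{Bull. Soc. Math. France}, 139:555--569, 2011.

\bibitem{bb} A.~Bia\l{}ynicki-Birula. Some theorems on actions of algebraic groups. \emph{Ann. of Math.}, 98:480--497, 1973.

\bibitem{bclz} P.~V.~M. Blagojevi\'c, F.~R. Cohen, W.~L\"uck, and G.~M. Ziegler. On complex highly regular embeddings and the extended Vassiliev conjecture. \emph{Int. Math. Res. Not.}, 2016.

\bibitem{briancon} J.~Brian\c{c}on. Description de $\mathrm{Hilb}^n\,\C\{x,y\}$. \emph{Invent. Math.}, 41:45--89, 1977.

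\bibitem{bjjm} J.~Buczy\'nski, T.~Januszkiewicz, J.~Jelisiejew, and M.~Micha\l{}ek. Constructions of $k$-regular maps using finite local schemes. \emph{J. Eur. Math. Soc.}, 21:1775--1808, 2019.

\bibitem{cohenhandel} F.~R. Cohen and D.~Handel. $k$-regular embeddings of the plane. \emph{Proc. Amer. Math. Soc.}, 72:201--204, 1978.

\bibitem{dkp} B.~Diederichs, M.~N. Kolountzakis, and E.~Papageorgiou. How many Fourier coefficients are needed? \emph{Monatsh. Math.}, 200:23--42, 2023.

\bibitem{vddm} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.}, 84:497--540, 1996.

\bibitem{es} G.~Ellingsrud and S.~A. Str{\o}mme. On the homology of the Hilbert scheme of points in the plane. \emph{Invent. Math.}, 87:343--352, 1987.

\bibitem{fogarty} J.~Fogarty. Algebraic families on an algebraic surface. \emph{Amer. J. Math.}, 90:511--521, 1968.

\bibitem{godara} L.~C. Godara and A.~Cantoni. Uniqueness and linear independence of steering vectors in array space. \emph{J. Acoust. Soc. Amer.}, 70(2):467--475, 1981.

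\bibitem{jameskerber} G.~James and A.~Kerber. \emph{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

\bibitem{jiang} T.~Jiang, N.~D. Sidiropoulos, and J.~M.~F. ten Berge. Almost-sure identifiability of multidimensional harmonic retrieval. \emph{IEEE Trans. Signal Process.}, 49(9):1849--1859, 2001.

\bibitem{lomarple} J.~T. Lo and S.~L. Marple, Jr. Observability conditions for multiple signal direction finding and array sensor localization. \emph{IEEE Trans. Signal Process.}, 40(11):2641--2650, 1992.

\bibitem{milnor} J.~W. Milnor and J.~D. Stasheff. \emph{Characteristic Classes}. Princeton University Press, 1974.

\bibitem{nakajima} H.~Nakajima. \emph{Lectures on Hilbert Schemes of Points on Surfaces}. American Mathematical Society, 1999.

\bibitem{sauer} T.~Sauer. Prony's method in several variables: symbolic solutions by universal interpolation. \emph{J. Symbolic Comput.}, 84:95--112, 2018.

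\bibitem{schmidt} R.~O. Schmidt. Multiple emitter location and signal parameter estimation. \emph{IEEE Trans. Antennas Propag.}, 34(3):276--280, 1986.

\bibitem{sontag} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.}, 12:553--583, 2002.

\bibitem{tangohtan} K.-C. Tan, S.~S. Goh, and E.-C. Tan. A study of the rank-ambiguity issues in direction-of-arrival estimation. \emph{IEEE Trans. Signal Process.}, 44(4):880--887, 1996.

\bibitem{tangoh} K.-C. Tan and Z.~Goh. A detailed derivation of arrays free of higher rank ambiguities. \emph{IEEE Trans. Signal Process.}, 44(2):351--359, 1996.

\bibitem{waxziv} M.~Wax and I.~Ziskind. On unique localization of multiple sources by passive sensor arrays. \emph{IEEE Trans. Acoust., Speech, Signal Process.}, 37(7):996--1000, 1989.

\bibitem{zilber} B.~Zilber. Exponential sums equations and the Schanuel conjecture. \emph{J. London Math. Soc.}, 65:27--44, 2002.

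\end{thebibliography}

\end{document}
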